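\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\DeclareMathOperator{\IKM}{\mathbf{IKM}}
\DeclareMathOperator{\IKMh}{\mathbf{IK\widehat M}}
\DeclareMathOperator{\Span}{span}
\newcommand{\D}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$\mathbb Q$-linear dependence of Bessel moments via a positive recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: Bessel moments, sum rules.
\textit{MSC 2020}: 33C10 (Primary), 33C05, 44A15 (Secondary)}

\begin{abstract}
For integers $0\le a<b$, Zhou proved that the moments
$\int_0^\infty[I_0(t)]^a[K_0(t)]^bt^{2k+1}\D t$, $k\ge0$, span a $\mathbb Q$-vector space of dimension at most $\lfloor(a+b-1)/2\rfloor$, with one extra dimension allowed when $a=0$. We prove this theorem and the underlying sum rules in one page. The Leibniz rule and one integration by parts give a recursion with positive coefficients, and the theorem follows by counting degrees. We also verify Zhou's exceptional sum rules for eight Bessel factors without modular forms.
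\end{abstract}

\maketitle

\section{Introduction}

Let $I_0$ and $K_0$ be the modified Bessel functions of order zero. The Bessel moments
\begin{equation}
\IKM(a,b;2k+1):=\int_0^\infty[I_0(t)]^a[K_0(t)]^bt^{2k+1}\D t
\end{equation}
occur as Feynman integrals in two dimensions \cite{BBBG}, where $a=0$ corresponds to vacuum diagrams, and as periods of symmetric powers of the Kloosterman connection \cite{FSY}.

Borwein and Salvy \cite{BS} constructed a linear recursion in $k$, which reduces these moments to the first $\lfloor(a+b+1)/2\rfloor$ of them. The initial terms obey one more relation. For $a\in\{0,1,2\}$, Bailey--Borwein--Broadhurst--Glasser \cite{BBBG} found, in most cases numerically, that
\begin{equation}\label{eq:BBBG}
\begin{split}
\int_0^\infty[I_0(t)]^a[K_0(t)]^{5-a}(16-228t^2+45t^4)\,t\D t&=24\,\delta_{a,0},\\
\int_0^\infty[I_0(t)]^a[K_0(t)]^{6-a}(2-85t^2+72t^4)\,t\D t&=\tfrac{15}{2}\,\delta_{a,0},
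\end{split}
\end{equation}
where $\delta_{a,0}$ is the Kronecker delta. Zhou extended this to any number of Bessel factors. Our main purpose is to give a short and elementary proof of that result.

\begin{theorem}[$\mathbb Q$-linear dependence {\cite[Theorem 1.2]{Z}}]\label{thm:main}
If $1\le a<b$, then the numbers $\IKM(a,b;2k+1)$ with $0\le k\le(a+b-1)/2$ are linearly dependent over $\mathbb Q$, and
\begin{equation}
\dim_{\mathbb Q}\Span_{\mathbb Q}\{\IKM(a,b;2k+1)\mid k\in\mathbb Z_{\ge0}\}\le\lfloor(a+b-1)/2\rfloor.
\end{equation}
If $n\ge2$, then $1$ and the numbers $\IKM(0,n;2k+1)$ with $0\le k\le(n-1)/2$ are linearly dependent over $\mathbb Q$, and
\begin{equation}
\dim_{\mathbb Q}\Span_{\mathbb Q}\{\IKM(0,n;2k+1)\mid k\in\mathbb Z_{\ge0}\}\le\lfloor(n+1)/2\rfloor.
\end{equation}
\end{theorem}

The proof in \cite{Z} starts from Vanhove's differential equations for off-shell integrals with two additional Bessel factors. It removes these factors by a Wro\'nskian, and then calls on the Borwein--Salvy recursion. Fres\'an--Sabbah--Yu \cite[Remark 6.8]{FSY} explained the bounds as dimensions of de Rham cohomology groups. For odd $n$, Diaz \cite{Diaz} has recently obtained vacuum sum rules with alternating signs from relative cohomology and total positivity, along with a recurrence for their coefficients.

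The closest precursor of our argument is the study of the case $a=0$ by Mashkevich and Ouvry \cite[\S3]{MO}. In that case, our integration by parts and our endpoint evaluation are theirs; the former was also used by Broadhurst (see \cite[\S2]{BS}). They go on to invert tridiagonal transfer matrices, handle even $n$ through an additional binomial relation, and state a final change of spanning set without details.

In \S\ref{sec:main} we instead run the recursion in the number of differentiated factors, and use $-t^2$ as the variable. All the coefficients are then positive, so the relations are triangular and nothing needs to be inverted. One computation covers both parities and every $a<b$, and it produces the Borwein--Salvy recursion together with the extra sum rule. That section is a complete proof of Theorem~\ref{thm:main}. It assumes only Bessel's equation and the behavior of $I_0,K_0$ at $0$ and $\infty$.

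In \S\ref{sec:exc} we turn to the companion result, which shows that the bound is not always attained.

\begin{theorem}[Exceptional sum rules {\cite[Theorem 1.3]{Z}}]\label{thm:exc}
Put
\[
\IKMh(4,4;3):=\int_0^\infty[I_0(t)K_0(t)]^2\Big\{[I_0(t)K_0(t)]^2-\frac1{4t^2}\Big\}t^3\D t.
\]
Then
\begin{align}
\IKM(4,4;1)-72\IKMh(4,4;3)&=\tfrac72\log2,\label{eq:44}\\
\IKM(3,5;1)-72\IKM(3,5;3)&=-\tfrac5{12}\pi^2,\label{eq:35}\\
\IKM(2,6;1)-72\IKM(2,6;3)&=0,\label{eq:26}\\
\IKM(1,7;1)-72\IKM(1,7;3)&=\tfrac7{48}\pi^4.\label{eq:17}
\end{align}
Furthermore, $A_\ell:=\IKM(1,7;\ell)$ and $B_\ell:=\IKM(2,6;\ell)$ satisfy
\begin{equation}\label{eq:nonlin}
7\pi^4B_1-6912(A_1B_5-A_5B_1)=\tfrac{45}{16}\pi^6.
\end{equation}
\end{theorem}

Here we keep the plan of \cite[\S3]{Z}, which is to take Hankel transforms and let two Legendre integrals cancel. We carry it out with two algebraic substitutions and a first integral, so that no modular forms or $L$-values are needed.

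\section{Application of a positive recursion to $\mathbb Q$-linear dependence}\label{sec:main}

Write $\theta=t\,\mathrm d/\mathrm dt$. Both $I_0$ and $K_0$ solve $\theta^2y=t^2y$. As $t\to0^+$, we have $I_0\to1$, $\theta I_0\to0$, $K_0\sim-\log t$ and $\theta K_0\to-1$. As $t\to\infty$, we have $I_0,I_0'=O(e^t)$ and $K_0,K_0'=O(e^{-t})$ \cite[\S\S9.6--9.7]{AS}.

Fix $0\le a<b$, and set $n=a+b$ and $d=\lfloor(n-1)/2\rfloor$. For $p\in\mathbb Q[\xi]$, put
\[
\langle p\rangle:=\int_0^\infty[I_0(t)]^a[K_0(t)]^b\,p(-t^2)\,t\D t,
\]
so that $\langle\xi^k\rangle=(-1)^k\IKM(a,b;2k+1)$. For $k\ge0$, define $p_{-1,k}=0$, $p_{0,k}=\xi^k$ and
\begin{equation}\label{eq:rec}
p_{j+1,k}=(2k+2)\,p_{j,k}+j(n+1-j)\,p_{j-1,k+1},\qquad0\le j\le n.
\end{equation}
These polynomials have non-negative integer coefficients, so no cancelation occurs in \eqref{eq:rec}. Since $j(n+1-j)>0$ for $1\le j\le n$, induction on $j$ gives
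\begin{equation}\label{eq:deg}
\deg p_{j,k}=k+\lfloor j/2\rfloor,\qquad0\le j\le n+1.
\end{equation}

\begin{theorem}[Sum rules for $n$ Bessel factors]\label{thm:sum}
We have
\begin{equation}\label{eq:sum}
\langle p_{n-1,0}\rangle=(n-1)!\,\delta_{a,0},\qquad
\langle p_{n+1,k}\rangle=0\quad(k\ge0).
\end{equation}
Consequently, Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
Mark $j$ of the $n$ factors in $I_0^aK_0^b$, and replace each marked factor $y$ by $-\theta y$. Let $G_j$ be $j!$ times the sum of the $\binom nj$ resulting products. Thus
\[
G_0=I_0^aK_0^b,\qquad G_n=n!\,(-\theta I_0)^a(-\theta K_0)^b,\qquad G_{-1}=G_{n+1}=0.
\]
Every $G_j$ is $O(|\log t|^n)$ at $0$, and decays exponentially at $\infty$ because $a<b$.

The derivation $-\theta$ marks an unmarked factor, and it sends a marked factor $-\theta y$ to $t^2y$. A set of $j+1$ marks arises in this way from $j+1$ sets of size $j$, and a set of $j-1$ marks arises from $n+1-j$ of them. The Leibniz rule therefore reads
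\begin{equation}\label{eq:leib}
-\theta G_j=G_{j+1}+j(n+1-j)\,t^2G_{j-1},\qquad0\le j\le n.
\end{equation}
Multiply by $(-t^2)^kt$ and integrate the left side by parts. The boundary terms vanish, and we find that the numbers $\int_0^\infty G_j(t)(-t^2)^kt\D t$ obey the recursion \eqref{eq:rec}. They equal $\langle p_{j,k}\rangle$ for $j=0$, and hence for all $j\le n+1$. Now $G_{n+1}=0$ gives $\langle p_{n+1,k}\rangle=0$. The case $j=n$ of \eqref{eq:leib} says that $ntG_{n-1}=-G_n'$, so
\[
\langle p_{n-1,0}\rangle=\int_0^\infty G_{n-1}(t)\,t\D t=\frac{G_n(0^+)}n=(n-1)!\,\delta_{a,0}.
\]

By \eqref{eq:deg}, the polynomials
\[
1,\ \xi,\ \dots,\ \xi^{d-1},\ p_{n-1,0},\ p_{n+1,0},\ p_{n+1,1},\ p_{n+1,2},\ \dots
\]
have degrees $0,1,2,\dots$, so they form a basis of $\mathbb Q[\xi]$. Applying $\langle\,\cdot\,\rangle$, we see that the $\mathbb Q$-span of all the moments is spanned by the first $d$ moments and $\delta_{a,0}$. This gives both dimension bounds in Theorem~\ref{thm:main}. As $p_{n-1,0}$ has degree exactly $d$, the first equality in \eqref{eq:sum} is the required non-trivial linear relation in both cases.
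\end{proof}

\begin{remark}
Equation \eqref{eq:leib} is the familiar recursion for symmetric powers of a second-order operator \cite{BMW}, which also underlies \cite{BS,FSY,Z}. For $n=3,4,5,6$, the polynomial $p_{n-1,0}(-t^2)$ equals
\[
4-3t^2,\qquad8(1-4t^2),\qquad16-228t^2+45t^4,\qquad16(2-85t^2+72t^4).
\]
The last two give \eqref{eq:BBBG}.
\end{remark}

\begin{remark}
For $n\ge3$, \cite[Theorem 2.1]{Z} provides a polynomial $f_{n-2}\in\frac1{n+2}\mathbb Z[\xi]$ of degree at most $d$ that satisfies the same sum rules as $p_{n-1,0}(-\xi)$ for $0\le a\le d$. The two polynomials coincide. Indeed, $\det(\IKM(a,n-a;2k-1))_{1\le a,k\le d}\ne0$ by \cite{Zdet}, so the homogeneous rules make them proportional, and the vacuum rule fixes the factor. Thus \eqref{eq:rec} shows that $f_{n-2}\in\mathbb Z[\xi]$ and $f_{n-2}(0)=2^{n-1}$, as suggested in \cite[\S2]{Z}.
\end{remark}

\section{Hankel--Legendre mechanism and exceptional sum rules}\label{sec:exc}

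Besides textbook facts about special functions and Fourier transforms, this section quotes only the evaluation $\IKM(1,3;1)=\pi^2/16$ \cite[(54)]{BBBG}.

\subsection{Legendre representations of two Hankel transforms}

We regard $F(t)$ as a radial function on $\mathbb R^2$, and write its unitary Fourier transform as $\widehat F(v)=\int_0^\infty J_0(\sqrt vt)F(t)t\D t$. Let $f$ and $g$ be the transforms of the square-integrable functions $I_0K_0^3$ and $I_0^2K_0^2$, respectively. For $m\in\{1,2\}$, put $s_m=v+4^m$, $r_m=s_m/4^m$ and
\[
x_1=\frac{(2-v)s_2^{1/2}}{s_1^{3/2}},\qquad
x_2=\frac{(32-v)s_1^{1/2}}{s_2^{3/2}},\qquad
w_m:=1-x_m^2=\frac{108v^m}{s_m^3}.
\]
With $\vartheta=v\,\mathrm d/\mathrm dv$ and $\nabla=\sqrt{s_1s_2}\,\vartheta$, logarithmic differentiation of $w_m$ gives
\begin{equation}\label{eq:chain}
(1-x_m^2)\frac{\mathrm d}{\mathrm dx_m}=-\frac m{s_m}\nabla.
\end{equation}
In particular, each $x_m$ decreases from $1$ to $-1$ as $v$ runs from $0$ to $\infty$. These substitutions come from the cubic transformations of Rogers \cite{R} and Chan--Zudilin \cite{CZ}; we check what we need directly. Let $P(x)={}_2F_1(\frac13,\frac23;1;\frac{1-x}2)$ be the Legendre function of degree $-1/3$.

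\begin{proposition}[Two Legendre parametrizations]\label{prop:leg}
For $v>0$ and both $m=1,2$, we have
\begin{equation}\label{eq:fg}
r_mf=\frac{\pi^2}{16}[P(x_m)]^2,\qquad
r_mg=\frac{\pi}{4\sqrt3\,m}P(x_m)P(-x_m).
\end{equation}
With $q=v(v+8)$, both $f$ and $g$ solve
\begin{equation}\label{eq:ode}
\nabla^3y+q\nabla y+\tfrac12(\nabla q)y=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be $I_0K_0^3$ or $I_0^2K_0^2$, and let $\Delta=t^{-2}\theta^2$ be the Laplacian. The identity \eqref{eq:leib} does not require $a<b$. Taking $n=4$ and eliminating $G_1,\dots,G_4$, we get
\[
\Delta\theta^3F-[20(\theta+1)^3+12(\theta+1)]F+64t^2(\theta+2)F=0.
\]
Each $\theta^jF$ is $O(|\log t|^3)$ at $0$ and $O(t^{-2})$ at $\infty$. Moreover $\theta^4F\to0$ at $0$, so $\Delta\theta^3F$ has no point mass, and the equation holds for tempered distributions on $\mathbb R^2$. The Fourier transform turns $\theta$, $\Delta$, $t^2$ into $-2(\vartheta+1)$, $-v$, $-4v^{-1}\vartheta^2$. Hence
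\[
[64\vartheta^3+v(20\vartheta^3+30\vartheta^2+18\vartheta+4)+v^2(\vartheta+1)^3]\widehat F=0
\]
on $v>0$. This equation has no singular point there, so $\widehat F$ is a smooth solution. Since $\nabla^2=s_1s_2\vartheta^2+v(v+10)\vartheta$, multiplication by $\sqrt{s_1s_2}$ gives \eqref{eq:ode}.

Equation \eqref{eq:ode} is the symmetric square of $\nabla^2h+\frac14qh=0$. Substitute $h=s_m^{-1/2}H$ in the latter, and use \eqref{eq:chain} together with
\[
\frac q4+s_m^{1/2}\nabla^2s_m^{-1/2}=-\frac{24v^m}{m^2s_m}.
\]
The result is $[(1-x_m^2)\,\mathrm d/\mathrm dx_m]^2H=\frac29(1-x_m^2)H$, which is Legendre's equation of degree $-1/3$. So, for either $m$, the solutions of \eqref{eq:ode} have the basis
\[
y_j=r_m^{-1}[P(x_m)]^{2-j}[P(-x_m)]^j,\qquad j=0,1,2.
\]
By \cite[15.3.10]{AS}, we have $P(-x)=\frac{\sqrt3}{2\pi}P(x)\log\frac{108}{1-x^2}+\rho(x)$, where $\rho$ is analytic and vanishes at $x=1$. Thus $y_j\sim\big(\frac{\sqrt3m}{2\pi}\log\frac{64}v\big)^j$ at $0$. At $\infty$, the function $vy_j$ is a polynomial of exact degree $2-j$ in $\log v$, up to $O(v^{-1}\log^2v)$. The expansions at both ends may be differentiated termwise.

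Since $f(0^+)=\IKM(1,3;1)$, we get $f=\frac{\pi^2}{16}y_0$. Next, $I_0^2K_0^2-\frac1{4(1+t^2)}$ lies in $L^1(\mathbb R^2)$, and the transform of $\frac1{1+t^2}$ is $K_0(\sqrt v)$. So $g=-\frac18\log v+O(1)$ at $0$, which forces $g=\frac\pi{4\sqrt3m}y_1+cy_0$ for some constant $c$. Finally, $\theta^2(I_0^2K_0^2)=2+O(t^2\log^2t)$ at $0$, and its Laplacian lies in $L^1(\mathbb R^2)$. By the Riemann--Lebesgue lemma, $\vartheta^2(vg)=v(\vartheta+1)^2g\to0$ at $\infty$. Hence $c=0$.
\end{proof}

In particular, $f$ and $g$ are $O(v^{-1}\log^2v)$ at $\infty$, while
\begin{equation}\label{eq:zero}
f=\frac{\pi^2}{16}+O(v),\qquad g=\frac18\log\frac{64}v+O(v\log v)\qquad(v\to0^+).
\end{equation}
All three error bounds persist under applications of $\vartheta$.

\subsection{First integrals and cancelation formulae}

The evaluations in the next lemma are due to Zhou; see \cite[(64)]{Zleg}, \cite{Zhilb} and \cite{Zdet}, respectively. The last two were conjectured by Broadhurst and Mellit. We include short proofs. The contour argument for (b) is in the spirit of \cite[\S3]{Zexpo}, and (c) follows from Theorem~\ref{thm:sum}. The lemma is not needed for \eqref{eq:44} or \eqref{eq:26}.

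\begin{lemma}[Three closed forms]\label{lem:aux}\leavevmode
\begin{enumerate}
\item[(a)] $\int_{-1}^1x[P(x)]^3P(-x)\D x=-\frac{9\sqrt3}{4\pi}$.
\item[(b)] For $\ell=1,3,5$, the difference $\pi^2\IKM(3,5;\ell)-\IKM(1,7;\ell)$ equals $0$, $\pi^4/2^7$, $\pi^4/2^8$, respectively.
\item[(c)] $N:=\det(\IKM(a,8-a;2j-1))_{1\le a,j\le3}=5\pi^8/(3\cdot2^{19})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|\zeta|>1$ and $|\arg\zeta|<\pi$, we have $P(\zeta)=\zeta^{-1/3}\alpha(\zeta^{-2})+\zeta^{-2/3}\beta(\zeta^{-2})$, where $\alpha,\beta$ are real power series with \cite[8.1.5]{AS}
\[
\alpha(0)\beta(0)=\frac{\Gamma(\frac16)\Gamma(-\frac16)}{2\pi\Gamma(\frac13)\Gamma(\frac23)}=-\frac{3\sqrt3}\pi.
\]
In the upper half-plane, consider
\[
W(\zeta)=[P(-\zeta)-e^{\pi i/3}P(\zeta)][P(-\zeta)-e^{2\pi i/3}P(\zeta)].
\]
It extends continuously to the real axis, apart from logarithmic growth at $\pm1$. For $|\zeta|>1$ it equals $-\alpha\beta/\zeta$, which is real on the axis. On $(-1,1)$ it equals $[P(-x)]^2-[P(x)]^2-i\sqrt3P(x)P(-x)$. Integrate $\zeta W^2$ around a large upper half-disk and take imaginary parts. In the limit,
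\[
4\sqrt3\int_{-1}^1x[P(x)]^3P(-x)\D x+\frac{27}\pi=0.
\]

(b) Let $\Psi(\zeta)=[K_0(\zeta)K_0(e^{-\pi i}\zeta)]^4$ for $0\le\arg\zeta\le\pi$. By \cite[9.6.31, 9.7.2]{AS},
\[
\Psi(\pm t)=[K_0(t)]^4[K_0(t)\pm\pi iI_0(t)]^4,\qquad
\Psi(\zeta)=\frac{\pi^4}{16\zeta^4}+\frac{\pi^4}{32\zeta^6}+O(|\zeta|^{-8}).
\]
Integrate $\zeta^\ell\Psi$ around the same contour. In the limit, the diameter contributes $-8\pi i$ times the difference in question. The arc contributes $\pi i$ times the coefficient of $\zeta^{-1}$, because other odd powers integrate to zero over a semicircle.

(c) Take $n=8$ and $\kappa=2k+2$. By \eqref{eq:rec}, the leading coefficients of $p_{0,k},\dots,p_{9,k}$ are
\begin{gather*}
1,\quad\kappa,\quad8,\quad22\kappa+28,\quad144,\quad584\kappa+1440,\\
2880,\quad13392\kappa+46944,\quad40320,\quad384^2(\kappa+4),
\end{gather*}
and the lowest term of $p_{9,k}$ is $\kappa^9\xi^k$. Let $D_k=\det(\IKM(a,8-a;2k+2j+1))_{0\le a,j\le3}$. Used as column relations, the two rules in \eqref{eq:sum} give
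\[
73728D_0=7!\,N,\qquad D_{k+1}=\frac{(k+1)^9}{576(k+3)}D_k.
\]
Hence $576^kk^2D_k/(k!)^8\to2D_0$.

On the other hand, $I_0^aK_0^{8-a}\sim\pi^{4-a}e^{-\lambda_at}/(16t^4)$ at $\infty$, with $\lambda_a=8-2a$. So
\[
\IKM(a,8-a;2k+1)\sim\frac{\pi^{4-a}(2k-3)!}{16\lambda_a^{2k-2}}\qquad(k\to\infty).
\]
After row and column factors are extracted, $D_k$ tends to the Vandermonde determinant $V=\det(\lambda_a^{-2j})=175/(27\cdot2^{25})$. By Stirling's formula,
\[
D_k\sim\frac{\pi^{10}V[(2k)!]^4}{2^{16}\,384^{2k-2}}\sim\frac{9\pi^8V}4\cdot\frac{(k!)^8}{576^kk^2}.
\]
Therefore $D_0=\frac98\pi^8V$, and $N=\frac{512}{35}D_0$ has the stated value.
\end{proof}

\begin{theorem}[Exceptional sum rules via a first integral]
The identities \eqref{eq:44}--\eqref{eq:26} hold.
\end{theorem}

\begin{proof}
The functions $t^2I_0K_0^3$ and $t^2I_0^2K_0^2-\frac14$ lie in $L^2(\mathbb R^2)$. Their transforms on $v>0$ are $-4(vf')'$ and $-4(vg')'$, since the transform of a constant is supported at the origin. By Parseval's identity $\int_0^\infty FG\,t\D t=\frac12\int_0^\infty\widehat F\widehat G\D v$, the left sides of \eqref{eq:44}--\eqref{eq:26} are $S(g,g)$, $S(f,g)$ and $S(f,f)$, where
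\[
S(y,z):=\int_0^\infty\big[\tfrac12yz+144z(vy')'\big]\D v.
\]

For solutions $y,z$ of \eqref{eq:ode}, the expression $Q=y\nabla^2z+z\nabla^2y-(\nabla y)(\nabla z)+qyz$ satisfies $\nabla Q=0$. It is thus a constant, which can be read off from \eqref{eq:zero}. Put
\[
E=vyz'-2vy'z+\frac{v(v+10)}{s_1s_2}yz.
\]
Expanding the derivatives, we find
\begin{gather*}
\frac Q{vs_1s_2}-E'=3z(vy')'+Ryz,\qquad\text{where }R=\frac{v-2}{3s_1^2}+\frac{2v+8}{3s_2^2},\\
\frac12-48R=\frac{16(2-v)}{s_1^2}-\frac{v(32-v)}{2s_2^2}=\frac{32}{27}\,(r_1^2w_1'-r_2^2w_2').
\end{gather*}
(The first line takes the place of the Vanhove reflection in \cite[\S3.2]{Z}.) Since $E$ vanishes at $\infty$, it follows that
\begin{equation}\label{eq:master}
S(y,z)=48\lim_{\varepsilon\to0^+}\Big[E(\varepsilon)+Q\int_\varepsilon^\infty\frac{\mathrm dv}{vs_1s_2}\Big]+\frac{32}{27}(T_1-T_2),
\end{equation}
where
\[
T_m=\int_0^\infty r_m^2yz\,w_m'\D v=2\int_{-1}^1(r_my)(r_mz)\,x_m\D x_m.
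\]
We now insert \eqref{eq:fg} and \eqref{eq:zero} into \eqref{eq:master}.

For $y=z=f$, we have $Q=E(0^+)=0$ and $T_1=T_2$. So $S(f,f)=0$.

For $y=f$ and $z=g$, we have $Q=0$ and $E(0^+)=-\pi^2/128$. Lemma~\ref{lem:aux}(a) gives $T_m=-9\pi^2/(128m)$. So
\[
S(f,g)=-\frac{3\pi^2}8-\frac{\pi^2}{24}=-\frac{5\pi^2}{12}.
\]

For $y=z=g$, both $T_m$ vanish because the integrands are odd in $x_m$. Here $Q=-1$ and $E(\varepsilon)=\frac1{64}\log\frac{64}\varepsilon+o(1)$. A primitive of $192/(vs_1s_2)$ is $\log(v^3s_2/s_1^4)$, so
\[
S(g,g)=\lim_{\varepsilon\to0^+}\Big[\frac34\log\frac{64}\varepsilon+\frac14\log\frac{\varepsilon^3}{16}\Big]=\frac72\log2.\qedhere
\]
\end{proof}

\begin{corollary}[The remaining sum rules]
The identities \eqref{eq:17} and \eqref{eq:nonlin} hold.
\end{corollary}

\begin{proof}
This last deduction follows \cite{Z}. By \eqref{eq:35} and Lemma~\ref{lem:aux}(b),
\[
A_1-72A_3=-\frac{5\pi^4}{12}+\frac{72\pi^4}{2^7}=\frac{7\pi^4}{48}.
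\]
In the determinant $N$, subtract $\pi^{-2}$ times the first row from the third, and then $\frac1{72}$ times the first column from the second. This leaves
\[
N=\det\begin{pmatrix}A_1&-7\pi^4/3456&A_5\\B_1&0&B_5\\0&\pi^2/2^7&\pi^2/2^8\end{pmatrix}
=\frac{\pi^2\,[7\pi^4B_1-6912(A_1B_5-A_5B_1)]}{27\cdot2^{15}}.
\]
Lemma~\ref{lem:aux}(c) now gives \eqref{eq:nonlin}, which completes the proof of Theorem~\ref{thm:exc}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun (eds.), \emph{Handbook of Mathematical Functions}, Dover, New York, 1972.

\bibitem{BBBG} D. H. Bailey, J. M. Borwein, D. Broadhurst and M. L. Glasser, Elliptic integral evaluations of Bessel moments and applications, \emph{J. Phys. A} \textbf{41} (2008), 205203. arXiv:0801.0891.

\bibitem{BS} J. M. Borwein and B. Salvy, A proof of a recurrence for Bessel moments, \emph{Experiment. Math.} \textbf{17} (2008), 223--230. arXiv:0706.1409.

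\bibitem{BMW} M. Bronstein, T. Mulders and J.-A. Weil, On symmetric powers of differential operators, in \emph{ISSAC '97}, ACM Press, 1997, 156--163.

\bibitem{CZ} H. H. Chan and W. Zudilin, New representations for Ap\'ery-like sequences, \emph{Mathematika} \textbf{56} (2010), 107--117.

\bibitem{Diaz} B. Diaz, Odd Ising periods and their algebraic relations, arXiv:2612.33855 (2026).

\bibitem{FSY} J. Fres\'an, C. Sabbah and J.-D. Yu, Quadratic relations between Bessel moments, \emph{Algebra Number Theory} \textbf{17} (2023), 541--602. arXiv:2006.02702.

\bibitem{MO} S. Mashkevich and S. Ouvry, Random Aharonov--Bohm vortices and some exact families of integrals: Part II, arXiv:0801.4818 (2008).

\bibitem{R} M. D. Rogers, New ${}_5F_4$ hypergeometric transformations, three-variable Mahler measures, and formulas for $1/\pi$, \emph{Ramanujan J.} \textbf{18} (2009), 327--340.

\bibitem{Zleg} Y. Zhou, Legendre functions, spherical rotations, and multiple elliptic integrals, \emph{Ramanujan J.} \textbf{34} (2014), 373--428.

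\bibitem{Zhilb} Y. Zhou, Hilbert transforms and sum rules of Bessel moments, arXiv:1706.01068 (2017).

\bibitem{Zdet} Y. Zhou, Wro\'nskian factorizations and Broadhurst--Mellit determinant formulae, arXiv:1711.01829 (2017).

\bibitem{Zexpo} Y. Zhou, Some algebraic and arithmetic properties of Feynman diagrams, arXiv:1801.05555 (2018).

\bibitem{Z} Y. Zhou, $\mathbb Q$-linear dependence of certain Bessel moments, arXiv:1911.04141 (2019).

\end{thebibliography}

\end{document}
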